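\documentclass[3p,12pt]{elsarticle}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathbb{D}([0,\infty),\mathbb{R}^d)}
\newcommand{\Cov}{\mathrm{Cov}}

\begin{document}
\begin{frontmatter}

\title{A short proof of convergence to L\'evy stable processes under strong mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tyran-Kami\'nska showed that a local dependence condition decides whether the partial sum processes of a
strongly mixing, heavy-tailed stationary sequence in $\R^d$ converge to a L\'evy stable process in the
Skorohod $J_1$ topology. We give a short proof of her theorem that uses no point process convergence. It rests
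on two elementary inequalities. One yields the finite dimensional distributions. The other yields both
tightness and the necessity of the condition.
\end{abstract}

\begin{keyword}
L\'evy stable processes\sep functional limit theorem\sep Skorohod topology\sep strong mixing\sep exceedances

\MSC 60F17\sep 60G10\sep 60G52\sep 60G70
\end{keyword}

\end{frontmatter}

\section{Introduction}

Consider a strictly stationary sequence $\{Z_j\colon j\ge 1\}$ of random vectors in $\R^d$, and suppose that
$Z_1$ is \emph{regularly varying with index} $\alpha\in(0,2)$. This means that, for some probability measure
$\sigma$ on the unit sphere $\mathbb{S}^{d-1}$,
\[
\lim_{x\to\infty}\frac{\Pr(|Z_1|>sx,\ Z_1/|Z_1|\in A)}{\Pr(|Z_1|>x)}=s^{-\alpha}\sigma(A)
\]
whenever $s>0$ and $A$ is a Borel set with $\sigma(\partial A)=0$. Choose $b_n>0$ with
$n\Pr(|Z_1|>b_n)\to1$, and put
\begin{equation}\label{e:Xn}
X_n(t)=\frac1{b_n}\sum_{1\le j\le nt}Z_j-tc_n,\qquad c_n=\frac{n}{b_n}\E(Z_1I(|Z_1|\le b_n)).
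\end{equation}
We regard $X_n$ as a random element of the Skorohod space $\D$ with the $J_1$ topology. The tail of $Z_1$
determines the L\'evy measure
\[
\Pi(B)=\int_{\mathbb{S}^{d-1}}\int_0^\infty I(s\theta\in B)\,\alpha s^{-\alpha-1}\,ds\,\sigma(d\theta),
\]
and with it the L\'evy $\alpha$-stable process $X$ given by
\begin{equation}\label{e:X}
\E e^{i\langle u,X(t)\rangle}=e^{t\psi(u)},\qquad
\psi(u)=\int\bigl(e^{i\langle u,x\rangle}-1-i\langle u,x\rangle I(|x|\le1)\bigr)\Pi(dx).
\end{equation}
For independent $Z_j$, the convergence of $X_n$ to $X$ in distribution goes back to
Rva\v{c}eva~\cite{rvaceva} at a fixed time and to Skorohod~\cite{skorohod} for the whole path.

Even finite range dependence can destroy $J_1$ convergence, as Avram and Taqqu~\cite{avramtaqqu} showed for
moving averages. Uniformly mixing sequences were treated by Samur~\cite{samur}, and strongly mixing ones by
Tyran-Kami\'nska~\cite{tk}. To state her result, let $\F_k^m$ be the $\sigma$-algebra generated by the $Z_j$
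with $k\le j\le m$, and let
\[
\phi_0(l)=\sup\bigl\{|\Pr(A\cap B)-\Pr(A)\Pr(B)|\colon k\ge1,\ A\in\F_1^k,\ B\in\F_{k+l}^\infty\bigr\}.
\]
The sequence is called \emph{strongly mixing} if $\phi_0(l)\to0$ as $l\to\infty$.

\begin{theorem}[{\cite[Theorem 1.1]{tk}}]\label{t:main}
Suppose that $\{Z_j\colon j\ge1\}$ is strictly stationary and strongly mixing, with $Z_1$ regularly varying of
index $\alpha\in(0,2)$. If $\alpha\ge1$, suppose also that for all $\eta>0$
\begin{equation}\label{e:small}
\lim_{\varepsilon\to0}\limsup_{n\to\infty}\Pr\Bigl(\max_{1\le k\le n}\Bigl|\sum_{j=1}^k
\bigl(Z_jI(|Z_j|\le\varepsilon b_n)-\E(Z_1I(|Z_1|\le\varepsilon b_n))\bigr)\Bigr|\ge\eta b_n\Bigr)=0.
\end{equation}
Then the following condition is necessary and sufficient for $X_n\xrightarrow{d}X$ in $\D$.
\begin{description}
\item[\textbf{LD}$(\phi_0)$] To each $\varepsilon>0$ there correspond integers $r_n,l_n\to\infty$ with
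\begin{equation}\label{e:rates}
r_n=o(n),\qquad l_n=o(r_n),\qquad n\phi_0(l_n)=o(r_n),
\end{equation}
for which
\begin{equation}\label{e:LD}
\lim_{n\to\infty}\Pr\Bigl(\max_{2\le j\le r_n}|Z_j|>\varepsilon b_n\Bigm| |Z_1|>\varepsilon b_n\Bigr)=0.
\end{equation}
\end{description}
\end{theorem}

As in \cite[Section 4]{tk}, the limit is the particular stable process \eqref{e:X}. Remark~\ref{r:limit}
explains why it has to be specified.

The proof in \cite{tk} follows Durrett and Resnick~\cite{durrettresnick} and works with the point process of
the pairs $(j/n,Z_j/b_n)$. It has three parts. First, $J_1$ convergence is translated into convergence of these
point processes, by means of the L\'evy--It\^o representation and the continuity of maps between paths and
point measures. Second, a Poisson limit is derived from \textbf{LD}$(\phi_0)$ by a block argument and
Kallenberg's criterion~\cite{kallenberg}. Third, necessity is obtained by differentiating a limit of concave
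functions, after Haydn, Lacroix and Vaienti~\cite{hlv}. The later functional limit theorems for sequences with
clusters of large values in \cite{bks,krizmanic} also pass through point processes.

We replace all three parts by two inequalities, \eqref{e:fact} and \eqref{e:count} below. The first compares
the expectation of a product of functions of the large values with the product of their expectations. It gives
the joint characteristic function of the increments directly. The second is a count: if an interval contains
$K\ge1$ large values, then only $K-1$ of them are followed by another one in that interval. It shows that large
values stay apart on the time scale $n$ as soon as the probability of seeing one is as large as in the
independent case. This single fact gives both tightness and necessity. Section~\ref{s:pre} lists the textbook
facts that we use, and Section~\ref{s:exc} states what the two inequalities imply. Theorem~\ref{t:main} is
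deduced in Section~\ref{s:lim}, and the inequalities are proved in Section~\ref{s:proof}. No result of
\cite{tk} is assumed.

Several ingredients are old. Bernstein's big and small blocks appear in \cite[Theorem 4.6]{tk}, where they are
applied to indicators, and our truncation of the small values is the standard one used in
\cite[Theorem 4.1]{tk}. Singling out the last exceedance in a block is the idea behind O'Brien's formula for the
extremal index~\cite{obrien}; see also Leadbetter~\cite{leadbetter}. For stable limits of dependent sums at a
fixed time see Davis~\cite{davis} and Jakubowski and Kobus~\cite{jakubowskikobus}. Telescoping estimates related
to \eqref{e:fact} occur in \cite{bjmw} for characteristic functions and in \cite{balanlouhichi} for Laplace
functionals. The classical scheme of finite dimensional distributions and tightness was carried out by
Samur~\cite{samur} under uniform mixing, and by Kocheim, P\"uhringer and Zweim\"uller~\cite{kpz} for
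Gibbs--Markov maps. In both settings conditional probabilities given the past can be bounded uniformly. Strong
mixing provides no such bound, and the counting inequality takes its place.

\section{Preliminaries}\label{s:pre}

We write $[x]$ for the integer part of $x$, and $\lceil x\rceil$ for the least integer not below $x$.

\subsection{Regular variation and the limit process}

Let $\varepsilon>0$, and let $f$ be a bounded Borel function on $\R^d$ that is continuous off the unit sphere.
Since $\Pi$ gives no mass to spheres centred at $0$, regular variation implies (see
\cite[Theorem 6.1]{resnick})
\begin{equation}\label{e:rv}
n\E\bigl(f(Z_1/b_n)I(|Z_1|>\varepsilon b_n)\bigr)\to\int_{|x|>\varepsilon}f(x)\,\Pi(dx).
\end{equation}
In particular, $n\Pr(|Z_1|>\varepsilon b_n)\to\varepsilon^{-\alpha}$. If $\alpha<1$, Karamata's theorem gives
\begin{equation}\label{e:karamata}
\frac n{b_n}\E\bigl(|Z_1|I(|Z_1|\le\varepsilon b_n)\bigr)\to\frac{\alpha}{1-\alpha}\,\varepsilon^{1-\alpha}.
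\end{equation}
The number of jumps of $X$ in $(0,t)$ with norm greater than $\varepsilon$ has the Poisson distribution with
mean $t\varepsilon^{-\alpha}$ \cite[Theorem 19.2]{sato}.

\subsection{The Skorohod space}

We have $x_n\to x$ in $\D$ when there are increasing homeomorphisms $\tau_n$ of $[0,\infty)$ such that
$\tau_n\to\mathrm{id}$ and $x_n\circ\tau_n\to x$, both locally uniformly. In that case the jump of $x_n$ at
$\tau_n(s)$ tends to the jump of $x$ at $s$. Therefore the set
\begin{equation}\label{e:open}
G_{t,\varepsilon}=\{x\colon |x(s)-x(s-)|>\varepsilon\text{ for some }s\in(0,t)\}
\end{equation}
is open. For $\delta,T>0$ let
\[
w'(x,\delta,T)=\inf\ \max_{1\le v\le N}\ \sup_{s,t\in[t_{v-1},t_v)}|x(t)-x(s)|,
\]
the infimum being over all $0=t_0<\dots<t_{N-1}<T\le t_N$ with $t_v-t_{v-1}\ge\delta$ for every $v$. We use
the usual convergence criterion \cite[Chapter 3, Corollary 7.4 and Theorem 7.8(b)]{ek}. The gaps in \cite{ek}
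are required to exceed $\delta$ strictly, which makes no difference as $\delta\to0$.

\begin{lemma}\label{l:crit}
Let $X_n$ and $X$ be any processes with paths in $\D$. If the finite dimensional distributions of $X_n$
converge to those of $X$, and
\begin{equation}\label{e:tight}
\lim_{\delta\to0}\limsup_{n\to\infty}\Pr(w'(X_n,\delta,T)\ge\eta)=0\quad\text{for all }T,\eta>0,
\end{equation}
then $X_n\xrightarrow{d}X$ in $\D$.
\end{lemma}

\subsection{A covariance bound}

For complex random variables put $\Cov(F,G)=\E(FG)-\E F\,\E G$. If $F$ is $\F_1^k$-measurable, $G$ is
$\F_{k+l}^\infty$-measurable and $|F|,|G|\le1$, then
\begin{equation}\label{e:cov}
|\Cov(F,G)|\le16\phi_0(l);
\end{equation}
see \cite[Theorem 17.2.1]{il}. Indeed, for variables with values in $[0,1]$ the bound $\phi_0(l)$ follows on
writing $F=\int_0^1I(F>s)\,ds$ and likewise for $G$. Passing to $[-1,1]$ costs a factor $4$, and separating real
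and imaginary parts costs another.

\section{Equivalent conditions for isolated exceedances}\label{s:exc}

Given $\varepsilon>0$, let
\[
A_j=\{|Z_j|>\varepsilon b_n\},\qquad p=\Pr(A_1),\qquad q(r)=\Pr\bigl(A_1\cap(A_2\cup\dots\cup A_r)\bigr).
\]
The dependence on $n$ and $\varepsilon$ is suppressed. We call $j$ an \emph{exceedance} if $A_j$ occurs. By
\eqref{e:rv}, $np\to\lambda:=\varepsilon^{-\alpha}$, so \eqref{e:LD} is the same as $nq(r_n)\to0$. Thus
\textbf{LD}$(\phi_0)$ says that condition (a) of the next theorem holds for every $\varepsilon>0$.

\begin{theorem}\label{t:exc}
Let $\{Z_j\colon j\ge1\}$ be strictly stationary and strongly mixing, with $Z_1$ regularly varying. For each
fixed $\varepsilon>0$ the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $nq(r_n)\to0$ for some integers $r_n,l_n\to\infty$ satisfying \eqref{e:rates}.
\item[\rm(b)] If $f_j=f_{n,j}$ is a complex $\sigma(Z_j)$-measurable random variable with $|f_j|\le1$ and with
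$f_j=1$ off $A_j$, for all $n$ and $j$, then for every $T>0$
\[
\E\prod_{j\le nT}f_j-\prod_{j\le nT}\E f_j\to0.
\]
\item[\rm(c)] $\liminf_{n\to\infty}\Pr\bigl(\bigcup_{j\le nt}A_j\bigr)\ge1-e^{-\lambda t}$ for every $t>0$.
\item[\rm(d)] $\limsup_{n\to\infty}nq(\lceil n\delta\rceil)\le2\lambda^2\delta$ for every $\delta>0$.
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{s:proof}. In the next section, $J_1$ convergence will imply (c), while (b)
and (d) will supply the two hypotheses of Lemma~\ref{l:crit}.

\section{The limit theorem for stationary sequences}\label{s:lim}

\begin{proof}[Proof of Theorem~\ref{t:main}]
\emph{Necessity.} Suppose that $X_n\xrightarrow{d}X$, and let $t,\varepsilon>0$. The jumps of $X_n$ are the
vectors $Z_j/b_n$ at the times $j/n$, and the set \eqref{e:open} is open. By the portmanteau theorem,
\[
\liminf_{n\to\infty}\Pr\Bigl(\bigcup_{j\le nt}A_j\Bigr)\ge\liminf_{n\to\infty}\Pr(X_n\in G_{t,\varepsilon})
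\ge\Pr(X\in G_{t,\varepsilon})=1-e^{-\lambda t}.
\]
So (c), and hence (a), holds for every $\varepsilon>0$.

\medskip
\emph{Sufficiency.} Suppose that \textbf{LD}$(\phi_0)$ holds. Then (b) and (d) hold for every $\varepsilon>0$,
and we check the hypotheses of Lemma~\ref{l:crit}.

\smallskip
\emph{Step 1: small values.} For $\varepsilon\in(0,1)$ put
\[
Y_j=\frac{Z_j}{b_n}I(A_j),\qquad U_j=\frac{Z_j}{b_n}-Y_j,\qquad S_n(t)=\sum_{j\le nt}Y_j,\qquad
a=\int_{\varepsilon<|x|\le1}x\,\Pi(dx),
\]
and define $R_n$ by
\[
X_n(t)=S_n(t)-ta+R_n(t).
\]
We have $c_n=n\E U_1+a_n$, where $a_n=n\E(Y_1I(|Y_1|\le1))\to a$ by \eqref{e:rv}. Hence
\[
R_n(t)=\sum_{j\le nt}(U_j-\E U_1)-(nt-[nt])\E U_1+t(a-a_n).
\]
Let $M_n=\max_{k\le n}|\sum_{j\le k}(U_j-\E U_1)|$. Then $\lim_{\varepsilon\to0}\limsup_n\Pr(M_n\ge\eta)=0$ for
all $\eta>0$. For $\alpha\ge1$ this is \eqref{e:small}, and for $\alpha<1$ it follows from
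$\E M_n\le2n\E|U_1|$ and \eqref{e:karamata}. By stationarity, $\sup_{t\le T}|R_n(t)|$ is at most
$\varepsilon+T|a-a_n|$ plus a sum of $\lceil T\rceil$ variables, each distributed as $M_n$. Therefore
\begin{equation}\label{e:R}
\lim_{\varepsilon\to0}\limsup_{n\to\infty}\Pr\Bigl(\sup_{t\le T}|R_n(t)|\ge\eta\Bigr)=0
\quad\text{for all }T,\eta>0.
\end{equation}

\smallskip
\emph{Step 2: finite dimensional distributions.} Fix $0=t_0<\dots<t_N=T$ and $u_1,\dots,u_N\in\R^d$, and for a
path $x$ write $L(x)=\sum_v\langle u_v,x(t_v)-x(t_{v-1})\rangle$. Put $f_j=e^{i\langle u_v,Y_j\rangle}$ for
$nt_{v-1}<j\le nt_v$, so that $e^{iL(S_n)}=\prod_{j\le nT}f_j$. In this range $\E f_j$ does not depend on $j$,
and by \eqref{e:rv}
\[
\E f_j=1+\frac1n\int_{|x|>\varepsilon}\bigl(e^{i\langle u_v,x\rangle}-1\bigr)\Pi(dx)+o\Bigl(\frac1n\Bigr).
\]
Let $\psi_\varepsilon$ be the integral in \eqref{e:X} restricted to $|x|>\varepsilon$. Since
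$X_n(t)-R_n(t)=S_n(t)-ta$, condition (b) gives
\[
\lim_{n\to\infty}\E e^{iL(X_n-R_n)}=\exp\Bigl(\sum_v(t_v-t_{v-1})\psi_\varepsilon(u_v)\Bigr).
\]
As $\varepsilon\to0$, the right-hand side tends to $\E e^{iL(X)}$. Moreover,
\[
\bigl|\E e^{iL(X_n)}-\E e^{iL(X_n-R_n)}\bigr|\le\E\min\{2,|L(R_n)|\},
\]
and by \eqref{e:R} this bound vanishes when $n\to\infty$ and then $\varepsilon\to0$. Thus
$\E e^{iL(X_n)}\to\E e^{iL(X)}$. As $X_n(0)=X(0)=0$, the finite dimensional distributions converge.

\smallskip
\emph{Step 3: tightness.} Fix $T,\eta>0$, $\varepsilon\in(0,1)$ and $\delta\in(0,1/2)$. Let $B_n$ be the event
that there is an exceedance $j<n\delta$, or that there are exceedances $j<k$ with $j\le n(T+1)$ and
$k-j<n\delta$. By stationarity, $\Pr(B_n)\le n\delta p+n(T+1)q(\lceil n\delta\rceil)$. So (d) gives
\[
\limsup_{n\to\infty}\Pr(B_n)\le\lambda\delta+2(T+1)\lambda^2\delta.
\]
Off $B_n$, the point $0$ and the jump times of $S_n$ in $(0,T+1]$ are at least $\delta$ apart. Divide each gap
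between consecutive ones, of length $h$ say, into $[h/\delta]$ equal parts, and continue in steps of $\delta$
after the last of them. This produces points $0=t_0<t_1<\cdots$ with spacings in $[\delta,2\delta)$. Stop at the
first $t_N\ge T$. Then $t_N<T+1$, and $S_n$ is constant on each $[t_{v-1},t_v)$. Hence
\[
w'(X_n,\delta,T)\le2\delta|a|+2\sup_{t\le T+1}|R_n(t)|\quad\text{off }B_n.
\]
Letting $\delta\to0$ with $\varepsilon$ fixed, we obtain
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\Pr(w'(X_n,\delta,T)\ge\eta)
\le\limsup_{n\to\infty}\Pr\Bigl(\sup_{t\le T+1}|R_n(t)|\ge\eta/4\Bigr).
\]
The left-hand side does not depend on $\varepsilon$, so it is zero by \eqref{e:R}. This is \eqref{e:tight}.
\end{proof}

The following remark concerns only the statement of the theorem and plays no part in the proof.

\begin{remark}\label{r:limit}
Convergence to an unspecified stable process does not imply \textbf{LD}$(\phi_0)$. The reason is the one behind
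Smith's example~\cite{smith}: rare long runs can contribute to the tail of $Z_1$ and yet be absent from a
typical sample.

Let $\pi$ be the law on $[1,\infty)$ with $\pi((x,\infty))=x^{-1/2}$, and let the $W_j$ be i.i.d.\ with law
$\pi$. Independently, let $\{V_j\}$ be the stationary Markov chain that stays at $x$ with probability $1-1/x$
and is otherwise redrawn from the law proportional to $y^{-1}\pi(dy)$. Its invariant law is $\pi$, and it is
Harris recurrent and aperiodic. So $Z_j=W_j+V_j$ is strongly mixing (see \cite[Sections 3 and 5]{bradley}). Here
$\Pr(Z_1>x)\sim2x^{-1/2}$, $b_n=4n^2$ and $c_n\to1$. For every $\eta>0$,
\[
\Pr\Bigl(\max_{j\le n}V_j>\eta b_n\Bigr)\le(\eta b_n)^{-1/2}+n(\eta b_n)^{-3/2}\to0,\qquad
\frac n{b_n}\E(V_1I(V_1\le\eta b_n))\le\sqrt\eta .
\]
Thus $b_n^{-1}\sum_{j\le nT}V_j\to0$ in probability for every $T$. By the i.i.d.\ theorem for the $W_j$, the
processes $X_n$ converge to a stable process with L\'evy measure $\Pi/2$. However,
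$\Pr(Z_1>x,Z_2>x)\ge(1-1/x)x^{-1/2}$, so \eqref{e:LD} fails.
\end{remark}

\section{Proof of Theorem~\ref{t:exc}}\label{s:proof}

\begin{proof}[Proof that {\rm(a)} implies {\rm(b)}]
We show that for all integers $m\ge1$ and $1\le l<r$,
\begin{equation}\label{e:fact}
\Bigl|\E\prod_{j\le m}f_j-\prod_{j\le m}\E f_j\Bigr|
\le\frac mr\bigl(16\phi_0(l)+4lp\bigr)+4m\bigl(q(r)+rp^2\bigr).
\end{equation}
With $m=[nT]$, $r=r_n$ and $l=l_n$, all four terms tend to $0$ by (a), because $np$ is bounded.

For a finite set $J$ of indices let $F_J=\prod_{j\in J}f_j$ and $\Delta(J)=|\E F_J-\prod_{j\in J}\E f_j|$. Since
$|F_J|\le1$ and $F_J=1$ unless $J$ contains an exceedance, we have $\E|F_J-1|\le2p|J|$. For singletons
$\Delta=0$, and for disjoint sets $H$ and $J$ the triangle inequality gives
\[
\Delta(H\cup J)\le\Delta(H)+\Delta(J)+|\Cov(F_H,F_J)|.
\]
So if $\{1,\dots,m\}$ is cut successively into singletons, the left-hand side of \eqref{e:fact} is at most the
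sum of the terms $|\Cov(F_H,F_J)|$ over the cuts.

First cut off blocks of length $r$ from the left, until at most $r$ indices remain; these form the last block.
This takes at most $m/r$ cuts. In each of them $H$ is a block and $J$ lies to its right. Let $H'$ be $H$ without
its last $l$ indices. Then $\E|F_H-F_{H'}|\le2lp$, so by \eqref{e:cov}
\[
|\Cov(F_H,F_J)|\le|\Cov(F_{H'},F_J)|+2\E|F_H-F_{H'}|\le16\phi_0(l)+4lp.
\]

Next cut each block into singletons, again from the left. This takes at most $m$ cuts in total. In each of them
$H=\{j\}$ and $J\subset\{j+1,\dots,j+r-1\}$. The product $(f_j-1)(F_J-1)$ has modulus at most $4$, and it
vanishes unless both $H$ and $J$ contain an exceedance. That event has probability at most $q(r)$, so
\[
|\Cov(f_j,F_J)|=|\Cov(f_j-1,F_J-1)|\le4q(r)+2p\cdot2rp.
\]
Adding these bounds gives \eqref{e:fact}.
\end{proof}

\begin{proof}[Proof that {\rm(b)} implies {\rm(c)}]
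The choice $f_j=1-I(A_j)$ gives
\[
\Pr\Bigl(\bigcup_{j\le nt}A_j\Bigr)=1-(1-p)^{[nt]}+o(1)\to1-e^{-\lambda t}.\qedhere
\]
\end{proof}

\begin{proof}[Proof that {\rm(c)} implies {\rm(d)}]
Let $K$ be the number of exceedances in $\{1,\dots,2r\}$. Consider those $j\le r$ for which
$A_j\cap(A_{j+1}\cup\dots\cup A_{j+r-1})$ occurs. Each of them is one of the $K$ exceedances, and none is the
last one. So there are at most $K-I(K\ge1)$ of them, and taking expectations yields
\begin{equation}\label{e:count}
rq(r)\le2rp-\Pr\Bigl(\bigcup_{j\le2r}A_j\Bigr).
\end{equation}
Take $r=\lceil n\delta\rceil$ and apply (c) with $t=2\delta$:
\[
\delta\limsup_{n\to\infty}nq(\lceil n\delta\rceil)\le2\lambda\delta-1+e^{-2\lambda\delta}
\le2\lambda^2\delta^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof that {\rm(d)} implies {\rm(a)}]
Since $q$ is nondecreasing and $\delta$ is arbitrary, (d) gives $nq(r_n)\to0$ whenever $r_n=o(n)$. It remains to
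satisfy \eqref{e:rates}. Take
\[
l_n=\lceil\sqrt n\,\rceil,\qquad\gamma_n=\phi_0(l_n)+l_n/n,\qquad r_n=\lceil n\sqrt{\gamma_n}\,\rceil.
\]
Strong mixing gives $\gamma_n\to0$. Hence $r_n=o(n)$ and $(l_n+n\phi_0(l_n))/r_n\le\sqrt{\gamma_n}\to0$, which
also shows that $r_n\to\infty$.
\end{proof}

\end{document}
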